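\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Restricted extension of partial edge colorings of complete graphs: the sharp bound on the lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
How many colors can be forbidden on the edges of a partially colored complete graph if the coloring is to be finished with the least possible number of colors? We prove that for large $n$, every $\alpha$-dense precoloring of $K_{2n}$ extends to a proper $(2n-1)$-edge coloring avoiding any compatible $\beta$-sparse list assignment, provided that $2\alpha+\beta\le 1/4$. Casselgren and Pham obtained $\alpha=\beta=10^{-6}$, with an extra color for odd $n$. The constant $1/4$ is best possible. It is also the optimal constant in H\"aggkvist's problem on avoiding arrays by Latin squares, where $1/3$ had been conjectured.

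\section{Introduction}

Let $G$ be $K_{2n}$ or $K_{n,n}$, and let $m$ be its chromatic index, so $m=2n-1$ or $m=n$, respectively. A {\em precoloring} $\varphi$ is a proper coloring of some of the edges of $G$ with colors from $\{1,\dots,m\}$. It is {\em $\alpha$-dense} if
\begin{itemize}
\item[(i)] no color is used on more than $\alpha m$ edges;
\item[(ii)] no vertex meets more than $\alpha m$ precolored edges.
\end{itemize}
A {\em list assignment} $L$ gives each edge $e$ a set $L(e)\subseteq\{1,\dots,m\}$ of forbidden colors. It is {\em $\beta$-sparse} if
\begin{itemize}
\item[(i)] no list has more than $\beta m$ colors;
\item[(ii)] no color lies in more than $\beta m$ of the lists at any one vertex.
\end{itemize}
A partial or complete coloring $f$ {\em avoids} $L$ if $f(e)\notin L(e)$ for all colored edges $e$.

For $K_{n,n}$, extending a precoloring means completing a partial Latin square. Daykin and H\"aggkvist \cite{DH} conjectured that this is possible when $\alpha=1/4$, which would be tight \cite{Wanless}. After a series of improvements \cite{Bartlett,BKLOT,YF,HC}, the best known value for large $n$ is $\alpha=0.231$, due to Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}.

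H\"aggkvist \cite{Ha} conjectured that for some $\beta>0$ every $\beta$-sparse list assignment for $K_{n,n}$ is avoided by a proper $n$-edge coloring, and proposed $\beta=1/3$. An example of Pebody (see \cite{CO}) rules out larger values. The existence of such a $\beta$ was established in \cite{Andren,ACO}. Andr\'en, Casselgren and Markstr\"om \cite{ACM} showed that one can extend and avoid simultaneously if $\alpha$ and $\beta$ are very small.

Casselgren and Pham \cite{CP} proved the corresponding theorem for $K_{2n}$, with $\alpha=\beta=10^{-6}$ for large $n$. They use $2n$ colors when $n$ is odd, and ask whether $2n-1$ suffice. When there are no lists, a positive answer for a small unspecified $\alpha$ follows from the prescribed-palette theorem of Chen, Folz and Shan (see \cite[Theorem 3.1]{CFS}). Our main result answers the question with lists, and with far larger constants.

\begin{theorem}\label{main}
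There is an $n_0$ such that the following holds for all $n\ge n_0$ and all $\alpha,\beta\ge0$ with
$$2\alpha+\beta\le 1/4.$$
If $L$ is a $\beta$-sparse list assignment for $K_{2n}$, then every $\alpha$-dense precoloring that avoids $L$ extends to a proper $(2n-1)$-edge coloring that avoids $L$.
\end{theorem}

The same proof covers Latin squares.

\begin{theorem}\label{bip}
There is an $n_0$ such that the following holds for all $n\ge n_0$ and all $\alpha,\beta\ge0$ with $5\alpha+4\beta<1$. If $L$ is a $\beta$-sparse list assignment for $K_{n,n}$, then every $\alpha$-dense precoloring that avoids $L$ extends to a proper $n$-edge coloring that avoids $L$.
\end{theorem}

For $K_{2n-1}$, define density and sparsity with $m=2n-1$. Adding a vertex with uncolored edges and empty lists gives the next statement. Its last part holds because $\alpha,\beta<1/(2n_0)$ allows no precolored edge and no forbidden color when $n<n_0$.

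\begin{corollary}
Theorem \ref{main} holds with $K_{2n-1}$ in place of $K_{2n}$. Moreover, there are constants $\alpha,\beta>0$ for which its conclusion holds for $K_{2n}$ and $K_{2n-1}$ for every $n\ge1$.
\end{corollary}

In both theorems the bound on $\beta$ is optimal.

\begin{theorem}\label{sharp}
Let $N=2n$ if $G=K_{2n}$ and $N=n$ if $G=K_{n,n}$. If $N\ge12$ and $k=\lfloor N/4\rfloor+1$, then $G$ has a $(k/m)$-sparse list assignment that no proper $m$-edge coloring avoids.
\end{theorem}

Thus, for large $N$ and an integer $k$, all $(k/m)$-sparse list assignments can be avoided if $k<N/4$, and not all can if $k>N/4$. The threshold is therefore determined exactly unless $4$ divides $N$, when the single value $k=N/4$ is left open. In particular, H\"aggkvist's value $1/3$ is false. We do not determine the best dependence on $\alpha$. For $\beta=0$, Theorem \ref{bip} is weaker than the result of \cite{ABLP}, so its interest lies in the case $\beta>0$.

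The closest work in method concerns Steiner triple systems. Lee \cite{Lee} conjectured that minimum codegree $3n/4+O(1)$ forces such a system in a $3$-uniform hypergraph of admissible order. He also gave a matching construction, of which Theorem \ref{sharp} is an analogue. Delcourt, Lesgourgues and Postle \cite{DLP} proved the conjecture with error $o(n)$, by means of a fractional triangle decomposition theorem for non-partite graphs with forbidden triangles.

Our fractional step is a tripartite version of their theorem. It uses the discharging rule of Delcourt and Postle \cite{DP}, the estimate for that rule in \cite{DLP}, and the balancing idea of \cite{ABLP}. We pass from fractional to exact solutions by iterative absorption \cite{BKLO,BGKLMO}. Our absorbers are triangulated discs; triangulated spheres serve a similar purpose in \cite{KSSS}. The main new point is that each absorber needs a common allowed color for just one $4$-cycle, and a single such color is enough. This is why no error term appears in Theorems \ref{main} and \ref{bip}.

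\section{Terminology, notation and proof outline}

We prove Theorems \ref{main} and \ref{bip} together. Let $V_3$ be the set of colors. If $G=K_{n,n}$, let $V_1,V_2$ be its parts; if $G=K_{2n}$, let $V_1=V_2=V(G)$. These sets are the {\em classes}. Put $N=|V_1|$, so that $|V_3|=m\in\{N-1,N\}$. The letters $i,j,h$ denote $1,2,3$ in some order. We write $x^+=\max\{x,0\}$, and $H-H'$ for the graph obtained from $H$ by deleting the edges of $H'$.

Let $\Gamma$ be the graph on $V(G)\cup V_3$ whose edges are the uncolored edges of $G$ and the pairs $vc$ such that the color $c$ does not appear at $v$ under $\varphi$. A {\em triple} is a triangle $uvc$ of $\Gamma$ with $uv\in E(G)$ and $c\in V_3$. It is {\em forbidden} if $c\in L(uv)$, and {\em allowed} otherwise. A subgraph of $\Gamma$ is {\em decomposable} if its edges can be partitioned into allowed triples. It suffices to show that $\Gamma$ is decomposable, since we may then give $uv$ the color of its triple.

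A subgraph of $\Gamma$ is {\em balanced} if all its degrees are even and each vertex of $V_i$ has equally many neighbors in $V_j$ and in $V_h$. Both $\Gamma$ and every triple are balanced, and deleting a balanced subgraph preserves the property.

Set $(a_1,a_2,a_3)=(\alpha,\alpha,2\alpha)$ for $K_{2n}$ and $(a_1,a_2,a_3)=(\alpha,\alpha,\alpha)$ for $K_{n,n}$. The hypothesis of either theorem gives
\begin{equation}\label{par}
4a_i+3\beta\le1,\qquad 5(a_i+a_j)+8\beta\le2,
\end{equation}
and also
\begin{equation}\label{one}
4\lfloor\alpha m\rfloor+4\lfloor\beta m\rfloor<m .
\end{equation}
For $K_{2n}$, the strict inequality in \eqref{one} uses that $m$ is odd. The graph $\Gamma$ has the following properties.
\begin{itemize}
\item[(G1)] Every vertex of $V_i$ has at least $(1-a_i)N-1$ neighbors in $V_j$.
\item[(G2)] Every edge lies in at most $\beta N$ forbidden triples.
\item[(G3)] Every edge lies in at least $3N/5-3$ allowed triples.
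\item[(G4)] If a path with at most three edges alternates between $V_i$ and $V_j$, then at least $N/5-5$ vertices of $V_h$ form an allowed triple with each of its edges.
\end{itemize}
The last two follow from the first two, because \eqref{par} gives $a_i+a_j+\beta\le2/5$ and $2a_i+2a_j+3\beta\le4/5$.

The proof has five steps.
\begin{enumerate}
\item[Step I.] We find fractional decompositions of dense tripartite graphs with forbidden triangles.
\item[Step II.] We deduce that a dense, nearly balanced subgraph of $\Gamma$ can be decomposed up to a remainder of small maximum degree.
\item[Step III.] We choose nested vertex sets $U_0\supset U_1\supset\dots\supset U_\ell$, the last of bounded size, on which $\Gamma$ keeps its densities.
\item[Step IV.] We set aside a graph $A$ such that $A\cup H$ is decomposable for every balanced $H\subseteq\Gamma[U_\ell]$.
\item[Step V.] We cover the edges of $\Gamma-A$ level by level, until only edges inside $U_\ell$ remain.
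\end{enumerate}

\section{Proof}

The proof uses an absolute constant $\eta\le1/200$, fixed in Lemma \ref{num}, together with
$$\epsilon=\eta/10,\qquad \rho=\epsilon^3,$$
and a large integer $M$. We take $n$ large in terms of $M$. From Step III on, $o(1)$ denotes a quantity that is then bounded in absolute value by a function of $M$ tending to $0$. None of these choices depends on $\alpha$, $\beta$, $\varphi$ or $L$.

\bigskip\noindent
{\bf Step I:} We start with an elementary inequality.

\begin{lemma}\label{num}
There is an $\eta\in(0,1/200]$ such that if $0\le\sigma,\tau\le\frac14+4\eta$, $\sigma+\tau\le\frac25+4\eta$ and $0<y\le x<1$, then
$$\Phi:=\frac{1-\sigma-\tau}{x}+(x-\tau)^+\Big(\frac1y-\frac1x+\frac1{1-x}\Big)+\frac{(y-\sigma)^+}{1-y}\ge2 .$$
\end{lemma}

\begin{proof}
The three terms are nonnegative, and the first is at least $2$ if $x\le\frac3{10}-2\eta$. So assume $x>\frac3{10}-2\eta$. Then $x>\tau$, and
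$$\Phi+3\ge\Psi:=\frac{1-\sigma}{x}+\frac{1-\tau}{1-x}+\frac{x-\tau}{y}+\frac{1-\sigma}{1-y}.$$
Since $\Psi$ is affine and decreasing in $\sigma$ and $\tau$, it is enough to prove $\Psi\ge5$ when $\{\sigma,\tau\}=\{\frac3{20},\frac14+4\eta\}$. By the Cauchy--Schwarz inequality, the last two terms of $\Psi$ sum to at least
$$S(x)=\big(\sqrt{x-\tau}+\sqrt{1-\sigma}\big)^2,$$
which is increasing and concave in $x$.

If $x\ge\frac12$, then $\frac1x\ge4(1-x)$ and $\frac1{1-x}\ge4x$ give $\Psi\ge3-16\eta+S(\frac12)$. If $x\le\frac12$, then the tangents to $\frac1x$ and $\frac1{1-x}$ at $\frac25$ give
$$\Psi\ge T(x):=(1-\sigma)\Big(5-\frac{25x}4\Big)+(1-\tau)\frac{5+25x}9+S(x).$$
As $T$ is concave, it need only be checked at $\frac3{10}-2\eta$ and $\frac12$. For $\eta=0$ the values are as follows.
$$\begin{array}{c|ccc}
(\sigma,\tau)&S(1/2)&T(3/10)&T(1/2)\\ \hline
(3/20,\,1/4)&2.021\ldots&5.010\ldots&5.074\ldots\\
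(1/4,\,3/20)&2.124\ldots&5.095\ldots&5.183\ldots
\end{array}$$
All six required inequalities are strict, so they persist for small $\eta>0$.
\end{proof}

\begin{lemma}\label{frac}
Let $H$ be a nonempty tripartite graph with parts $X_1,X_2,X_3$ of size at most $s$. Suppose that each vertex of $X_i$ has the same number of neighbors in $X_j$ as in $X_h$, and that this number is at least $(1-a_i-\eta)s$. Let $\mathcal T$ be a set of triangles of $H$ such that each edge lies in at most $(\beta+\eta)s$ triangles outside $\mathcal T$. Then $\mathcal T$ can be given nonnegative weights so that the weights at each edge sum to $1$.
\end{lemma}

\begin{proof}
Suppose not. By Farkas' lemma there is a function $w:E(H)\to\mathbb R$ with negative total sum and with nonnegative sum on each triangle of $\mathcal T$. After adding a small constant to $w$, we may assume that the latter sums are positive.

Orient the edges from $X_1$ to $X_2$, from $X_2$ to $X_3$, and from $X_3$ to $X_1$. For any $\pi:V(H)\to\mathbb R$, adding $\pi(u)-\pi(v)$ to the weight of each arc $uv$ changes neither the triangle sums nor the total sum, because all indegrees equal the outdegrees.

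Among the sets of arcs with equal indegree and outdegree at every vertex, choose one of least weight. Call its edges {\em red} and all others {\em blue}. By the optimality criterion for minimum cost circulations, a suitable $\pi$ makes $w\le0$ on the red edges and $w\ge0$ on the blue edges. Each vertex $v$ has the same number $r(v)$ of red edges to each of the other two parts.

No triangle of $\mathcal T$ is entirely red. Hence the ends of a red edge $uv$ have at most $(\beta+\eta)s$ common red neighbors, and so
\begin{equation}\label{red}
r(u)+r(v)\le s':=(1+\beta+\eta)s .
\end{equation}

We now move weight to each red edge $uv$ within each triangle $uvz\in\mathcal T$.
\begin{itemize}
\item If $uz$ and $vz$ are blue, they give $\frac{w(uz)}{2r(u)}$ and $\frac{w(vz)}{2r(v)}$, respectively.
\item If $uz$ is red, then $vz$ gives $|w(uv)|\big(\frac1{2r(v)}+\frac1{2r(z)}\big)$. The case where $vz$ is red is symmetric.
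\end{itemize}
In the second case $|w(uv)|+|w(uz)|\le w(vz)$. Therefore a blue edge $vz$ pays in total at most $\frac{w(vz)}{2r(v)}$ for each red edge from $v$ to the third part, plus $\frac{w(vz)}{2r(z)}$ for each red edge from $z$ to that part. Its weight stays nonnegative.

Consider a red edge $uv$ with $u\in X_i$, $v\in X_j$ and $r(u)=xs'\ge r(v)=ys'$. Then $0<y\le x<1$ by \eqref{red}. Put
$$\sigma=\frac{a_i+\beta+2\eta}{1+\beta+\eta},\qquad\tau=\frac{a_j+\beta+2\eta}{1+\beta+\eta}.$$
By \eqref{par}, these satisfy the hypotheses of Lemma \ref{num}.

The edge $uv$ lies in at least $(1-\sigma-\tau)s'$ triangles $uvz\in\mathcal T$, and each of them supplies at least $|w(uv)|/(2xs')$. In at least $(x-\tau)^+s'$ of them $uz$ is red. Then $r(z)\le(1-x)s'$ by \eqref{red}, so the triangle supplies at least a further
$$\frac{|w(uv)|}{2s'}\Big(\frac1y-\frac1x+\frac1{1-x}\Big).$$
In at least $(y-\sigma)^+s'$ others $vz$ is red, and the further amount is at least $|w(uv)|/(2s'(1-y))$. So $uv$ receives at least $|w(uv)|\Phi/2\ge|w(uv)|$. All weights end up nonnegative, although their sum is negative. This is a contradiction.
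\end{proof}

\medskip\noindent
{\bf Step II:} We use the following special case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}.

\begin{theorem}\label{egj}
There is a $c>0$ such that the following holds for all large $\Delta$. Let $\mathcal H$ be a $3$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\exp(\Delta^c)$ edges, in which any two vertices lie in at most one edge. Let $\mathcal F$ be a family of at most $\exp(\Delta^c)$ sets of edges, each of size at least $\Delta^{3/2}$. Then some matching of $\mathcal H$ contains at least $(1-\Delta^{-c})|F|/\Delta$ edges of every $F\in\mathcal F$.
\end{theorem}

\begin{lemma}\label{approx}
For every $\gamma>0$ there is a $\xi>0$ such that the following holds for all large $s$. Let $H\subseteq\Gamma$ have at most $s$ vertices in each class, and suppose that
\begin{itemize}
\item[(a)] each vertex of $H$ in $V_i$ has at least $(1-a_i-\eta/2)s$ neighbors in each of $V_j$ and $V_h$, and the two numbers differ by at most $\xi s$;
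\item[(b)] each edge lies in at most $(\beta+\eta/2)s$ forbidden triples of $H$.
\end{itemize}
Then $H$ has a decomposable subgraph $D$ such that $H-D$ has maximum degree at most $\gamma s$.
\end{lemma}

\begin{proof}
Take disjoint copies $X_i$ of the three sets $V(H)\cap V_i$. Join two vertices in different copies if they are adjacent in $H$, and call the result $H^*$. For $K_{n,n}$ we have $H^*=H$. For $K_{2n}$, each edge and each triple of $H$ has two lifts to $H^*$. In both cases the triangles of $H^*$ are exactly the lifts of triples. Orient $H^*$ as in Lemma \ref{frac}.

As long as some vertex has larger outdegree than indegree, delete a directed path of length $2$, $3$ or $4$ from it to a vertex with larger indegree than outdegree. At most $3\xi s^2$ paths are needed. Do not use as an inner vertex one that is already inner to $\sqrt\xi s$ or more paths. This excludes at most $9\sqrt\xi s$ vertices, and keeps the degrees in the deleted graph at most $3\sqrt\xi s$. The paths can be found greedily, since two vertices in different parts always retain at least $s/2$ common neighbors.

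For small $\xi$, Lemma \ref{frac} applies to the remaining graph and its triangles that are lifts of allowed triples. Apply it $\lceil s^{1/3}\rceil$ times, each time excluding also the triangles that have previously had weight above $s^{-1/3}$. This excludes at most $2s^{2/3}$ further triangles at each edge, so the hypotheses remain valid. In the average of these solutions, every triangle has weight at most $2s^{-1/3}$.

Give each allowed triple of $H$ the mean weight of its lifts. The weights at each edge then sum to at most $1$, and those at each vertex $v$ sum to at least $(d_H(v)-3\sqrt\xi s)/2$. Keep each triple independently, with probability $s^{1/4}$ times its weight, and put $\Delta=(1+\xi)s^{1/4}$. By Chernoff's bound there is an outcome in which every edge lies in at most $\Delta$ kept triples, while for every $v$ the set $F_v$ of kept triples containing $v$ satisfies
$$|F_v|\ge(1-\xi)s^{1/4}\,\frac{d_H(v)-3\sqrt\xi s}{2}.$$
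Apply Theorem \ref{egj} to the hypergraph on $E(H)$ formed by the kept triples, with the sets $F_v$. We obtain edge-disjoint allowed triples covering all but $O(\sqrt\xi s)$ edges at each vertex.
\end{proof}

\medskip\noindent
{\bf Step III:} Put $N_0=N$ and $N_{t+1}=\lfloor\epsilon N_t\rfloor$, and let $\ell$ be the last index with $N_\ell\ge M$. Then $\ell\ge1$ and $N_\ell<M/\epsilon$.

The {\em test sets} of a vertex of $\Gamma$ are its neighborhoods in the classes. The two test sets of an edge consist of the vertices that complete it to an allowed triple and to a forbidden triple, respectively. Each test set lies within one class.

\begin{lemma}\label{nest}
There are sets $V(\Gamma)=U_0\supset U_1\supset\dots\supset U_\ell$, where $U_t$ has $N_t$ vertices in each class for $t\ge1$, with the following property. If $t<\ell$ and $X$ is a test set of a vertex or edge of $\Gamma[U_t]$, then
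\begin{equation}\label{test}
|X\cap U_{t'}|=\big(|X|/N+o(1)\big)N_{t'}\qquad\text{for }t'\in\{t,t+1\}.
\end{equation}
\end{lemma}

\begin{proof}
Given $U_t$, choose $U_{t+1}\subset U_t$ uniformly at random, class by class. There are $O(N_t^2)$ test sets of vertices and edges of $\Gamma[U_t]$. By Hoeffding's inequality there is a choice for which the density of each of them in its class changes by at most $N_t^{-1/3}$ from $U_t$ to $U_{t+1}$. The accumulated change is at most $\sum_t N_t^{-1/3}\le2M^{-1/3}$.
\end{proof}

\medskip\noindent
{\bf Step IV:} A {\em round trail} is a closed trail $v_1v_2\dots v_{3b}v_1$ in $\Gamma$ whose vertices lie in $V_1,V_2,V_3,V_1,V_2,V_3,\dots$, in this order.

Every balanced graph is an edge-disjoint union of round trails. To see this, at each vertex of $G$ pair the edges of $G$ with the edges going to colors. At each color pair the edges arbitrarily, subject for $K_{n,n}$ to each pair having one edge to $V_1$ and one to $V_2$. Following the pairs yields the trails.

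\begin{lemma}\label{abs}
There are edge-disjoint graphs $A_C\subseteq\Gamma$, one for each round trail $C$ in $\Gamma[U_\ell]$, such that both $A_C$ and $A_C\cup C$ are decomposable. None of their edges lies inside $U_1$, and their total size is bounded in terms of $M$.
\end{lemma}

\begin{proof}
We first build an abstract graph for $C$, and then place it in $\Gamma$.

\smallskip
{\em The abstract graph.} Start with a cycle $C_0$ of the same length as $C$, whose vertices have {\em types} $1,2,3,1,2,3,\dots$. Call these vertices {\em old}. We maintain a current cycle, traversed in a fixed direction, on which adjacent vertices have different types. An edge of the current cycle has sign $+$ if the type increases by $1$ modulo $3$ along it, and sign $-$ otherwise. Initially all signs are $+$.

A {\em move} is applied to a path of the current cycle that has one, two or three edges with alternating signs. Such a path uses only two types. We join a new vertex of the third type to all its vertices. In the current cycle we replace the path by the two-edge path through the new vertex. The effect on the signs is
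$$(+)\to(-,-),\qquad(+,-)\to(-,+),\qquad(+,-,+)\to(-,-),$$
or the same with all signs reversed. We make moves in three phases.
\begin{enumerate}
\item Apply a move to every edge of $C_0$, making all signs $-$. For each old vertex $v$, apply a move to the edge leaving $v$, and then to the two-edge path centered at $v$, whose signs are now $(-,+)$. Afterwards the current cycle has no old vertex, and both signs occur on it.
\item While the current cycle has length at least $5$, some sign, say $+$, occurs at least three times. Two-edge moves let us reorder the signs freely, so we can create $(+,-,+)$ and replace it by $(-,-)$. This shortens the cycle, and both signs still occur. At length $4$ each sign occurs twice, since the signs sum to $0$ modulo $3$. Reorder them so that they alternate.
\item The current cycle now has types $i,j,i,j$. By two-edge moves, replace one pair of opposite vertices by vertices of the third type, then the other pair, and so on. The set of types on the cycle runs through all three possibilities. Stop, after at least two such replacements, when the types are $1$ and $2$.
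\end{enumerate}
Call the resulting $4$-cycle $Q$, and join a {\em last} vertex of type $3$ to its four vertices. We record that
\begin{itemize}
\item[($*$)] if a new vertex has more than one old neighbor, then its old neighbors are the two ends of an edge of $C_0$; and no vertex of $Q$ has an old neighbor.
\end{itemize}

Each move, and the addition of the last vertex, erects one triangle on each edge that it removes from the current cycle. Give the triangle the sign of that edge. An edge of $C_0$ lies in exactly one erected triangle, and that triangle is positive.

Every other edge lies in exactly two erected triangles, of opposite signs. Indeed, an edge that never belongs to the current cycle lies between two triangles erected on consecutive edges of alternating sign. An edge that enters the current cycle has the sign opposite to the triangle in which it was created, and later carries one triangle of its own sign. Hence the positive triangles partition all the edges, and the negative triangles partition the edges outside $C_0$.

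\smallskip
{\em The embedding.} Treat the trails one at a time. Map $C_0$ onto $C$. Map the new vertices other than the last, say $g$ of them, in the order of their creation. A vertex of type $i$ is mapped into $V_i\setminus U_1$, to a vertex not used before for this or an earlier trail, so that its erected triangles become allowed triples. By (G4) there are at least $N/6$ choices each time. This gives at least $(N/6)^g$ embeddings.

For every $4$-cycle of uncolored edges of $G$, fix a color that appears at none of its four vertices and lies in none of its four lists. Such a color exists by \eqref{one}. Map the last vertex to the color fixed for the image of $Q$. In at most $gN^{g-1}$ of the embeddings this color is also the image of another new vertex. As $N$ is large, we can choose an embedding in which it is not.

Let $A_C$ be the image of the edges outside $C_0$. Each of them has an end outside $U_1$. By ($*$), distinct edges have distinct images, even though $C$ may repeat vertices and the last vertex may be mapped to a vertex of $C$.

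Graphs belonging to different trails are edge-disjoint as well. Outside $U_1$ they can share a vertex only if it is the image of a last vertex. The edges at a last vertex go to the image of its own cycle $Q$, whose vertices are not colors and are used for no other trail. The positive triangles decompose $A_C\cup C$, and the negative ones decompose $A_C$.
\end{proof}

Let $A$ be the union of all the graphs $A_C$, and put $\Gamma'=\Gamma-A$. Then $A\cup H$ is decomposable for every balanced $H\subseteq\Gamma[U_\ell]$: split $H$ into round trails, and use $A_C\cup C$ for these trails and $A_C$ for all others. In particular $A$ is decomposable, so $\Gamma'$ is balanced. Since $A$ has bounded size and no edge inside $U_1$, \eqref{test} also holds for the test sets of $\Gamma'$.

\bigskip\noindent
{\bf Step V:} Write $W_t=U_t\setminus U_{t+1}$ and $q_t=\rho N_{t+1}$. We first reserve some edges at each level. Let $P_\ell$ be empty. For $t=\ell-1,\dots,0$, form $R_t$ by including each edge of $\Gamma'$ between $W_t$ and $U_{t+1}$ independently with probability $\rho$, and put $P_t=R_t\cup\Gamma'[U_{t+1}]$. By (G3), \eqref{test} and Chernoff's bound, $R_t$ can be chosen with the following properties.
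\begin{itemize}
\item[(R1)] The graph $R_t$ has maximum degree at most $3\rho N_t$, and each vertex of $W_t$ has at most $1.01q_t$ neighbors in $R_t$ in each class.
\item[(R2)] In $P_t$, each vertex of $V_i$ has at most $2\epsilon N_t$ neighbors in each of $V_j$ and $V_h$, and the two numbers differ by $o(N_t)$.
\item[(R3)] Each edge $xy$ of $\Gamma'[W_t]$ lies in at least $\rho q_t/2$ allowed triples $xyu$ with $xu,yu\in R_t$.
\item[(R4)] Each edge $xu$ of $\Gamma'$ with $x\in W_t$ and $u\in U_{t+1}$ lies in at least $0.58q_t$ allowed triples $xuv$ with $xv\in R_t$ and $uv\in\Gamma'-P_{t+1}$.
\item[(R5)] Two vertices of $W_t$ have at most $3\rho q_t$ common neighbors in $R_t$.
\end{itemize}
For (R2), recall that $\Gamma'$ is balanced. By \eqref{test}, each vertex of $U_t\cap V_i$ therefore has nearly equal degrees into $V_j$ and $V_h$ within $U_t$, within $U_{t+1}$, and hence within $W_t$. The expected counts in (R3) and (R4) are at least $(3/5-o(1))\rho q_t$ and $(3/5-2\epsilon-o(1))q_t$, where the second uses (R2) for $P_{t+1}$. The expected count in (R5) is at most $2\rho q_t$.

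\begin{lemma}\label{cover}
For each $t=0,\dots,\ell$ there is a graph $H_t$ with $P_t\subseteq H_t\subseteq\Gamma'[U_t]$ such that $\Gamma'-H_t$ is decomposable and $\Gamma'[U_t]-H_t$ has maximum degree at most $\epsilon N_t$.
\end{lemma}

\begin{proof}
Take $H_0=\Gamma'$. Suppose that $H_t$ is given for some $t<\ell$, and write $q=q_t$. The graph $H_t$ is balanced. By (G1), (G2), (R2) and \eqref{test}, the graph $H_t-P_t$ satisfies the hypotheses of Lemma \ref{approx} with $s=N_t$ and $\xi=o(1)$; here we use $3\epsilon<\eta/2$. So we can cover it by edge-disjoint allowed triples, apart from a graph $J$ of maximum degree $o(N_t)$. No edge of $J$ lies inside $U_{t+1}$.

Cover the edges of $J$ inside $W_t$ one by one, each by an allowed triple containing two unused edges of $R_t$. This is possible by (R3), since earlier choices block only $o(N_t)$ triples.

For $x\in W_t$, let $S_x\subseteq U_{t+1}$ be the set of vertices joined to $x$ by an edge that is still uncovered. It differs from the $R_t$-neighborhood of $x$ in at most $d_J(x)$ vertices. Hence $S_x$ has at most $1.02q$ vertices in each class, we have $|S_x\cap S_{x'}|\le4\rho q$ for $x\ne x'$, and each vertex lies in at most $4\rho N_t$ of the sets $S_x$.

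Let $\Lambda_x$ be the graph on $S_x$ formed by the edges $uv$ of $\Gamma'-P_{t+1}$ for which $xuv$ is an allowed triple. By (R4), its minimum degree is at least $0.57q$. The graph of uncovered edges is balanced, so one of two cases occurs.
\begin{itemize}
\item The graph $\Lambda_x$ is bipartite with two equal parts of size at most $1.02q$.
\item The vertex $x$ is a color, $G=K_{2n}$, and $\Lambda_x$ has even order at most $1.02q$.
\end{itemize}
By the theorems of Hall and Dirac, respectively, every spanning subgraph of $\Lambda_x$ with minimum degree at least $0.51q$ has a perfect matching.

We choose edge-disjoint perfect matchings of the graphs $\Lambda_x$ in turn, by a random procedure as in \cite{BKLO}. On reaching $x$, we stop if some $u\in S_x$ is joined to $S_x$ by more than $q/50$ edges of earlier matchings. Otherwise the unused part of $\Lambda_x$ has minimum degree at least $0.55q$. It therefore contains $\lceil q/50\rceil$ edge-disjoint perfect matchings, and we pick one of them uniformly at random.

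Fix $x$ and $u\in S_x$. At most $4\rho N_t$ earlier vertices $x'$ have $u\in S_{x'}$. For each of them, whatever the previous choices, $u$ is matched into $S_x$ with probability at most
$$\frac{|S_x\cap S_{x'}|}{q/50}\le200\rho .$$
The number of such edges is thus dominated by a binomial variable with mean at most $800\rho^2N_t\le q/100$. It exceeds $q/50$ with probability at most $e^{-q/300}$. A union bound over the $O(N_t^2)$ pairs $(x,u)$ shows that with positive probability we never stop.

The matching of $\Lambda_x$, together with the edges from $x$ to $S_x$, forms a set of edge-disjoint allowed triples. Now every edge not inside $U_{t+1}$ is covered. Let $H_{t+1}$ be $\Gamma'[U_{t+1}]$ with the matchings deleted. It contains $P_{t+1}$, and each vertex has lost at most $4\rho N_t\le\epsilon N_{t+1}$ edges.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bip}]
By Lemma \ref{cover}, $\Gamma'-H_\ell$ is decomposable. Hence $H_\ell$ is a balanced subgraph of $\Gamma[U_\ell]$, and $A\cup H_\ell$ is decomposable by Step IV. Together these decompositions give one of $\Gamma$.
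\end{proof}

It remains to construct the lists that cannot be avoided.

\begin{proof}[Proof of Theorem \ref{sharp}]
We shall give every vertex and every color a label $\lambda\in\mathbb F_2^2$, using each label at most $k$ times in each class, and put
$$L(uv)=\{c:\lambda(u)+\lambda(v)+\lambda(c)=0\}.$$
Any such $L$ is $(k/m)$-sparse.

For $x,y\in\mathbb F_2^2$ let $z(x)=(1+x_1)(1+x_2)$, which is the indicator of $x=0$, and let $\omega(x,y)=x_1y_2+x_2y_1$. Then
$$z(x+y)=z(x)+z(y)+1+\omega(x,y).$$
Let $\theta$ be the sum of the labels of all vertices of $G$. In a proper $m$-edge coloring $f$, each color class is a perfect matching with $n$ edges. Apply the identity with $x=\lambda(u)+\lambda(v)$ and $y=\lambda(f(uv))$, and sum over all edges. The number of edges $e$ with $f(e)\in L(e)$ is congruent modulo $2$ to
\begin{equation}\label{parity}
\sum_{uv\in E(G)}\big(z(\lambda(u)+\lambda(v))+1\big)+\sum_{c}\big(n\,z(\lambda(c))+\omega(\theta,\lambda(c))\big).
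\end{equation}
This does not depend on $f$, so it suffices to make it odd.

To label a class, start with $k$ copies of each label and discard the surplus, which is between $1$ and $5$ labels. As $k\ge4$, we may discard as follows.
\begin{itemize}
\item For $V_1$, discard one nonzero label and otherwise zeros.
\item For $V_2$, if $V_2\ne V_1$, discard only zeros.
\item For the colors, discard one nonzero label $y$ and otherwise zeros.
\end{itemize}
Then $\theta\ne0$. As $y$ ranges over the three nonzero labels, \eqref{parity} equals a constant plus $\omega(\theta,y)$, and $\omega(\theta,y)$ takes both values. For a suitable $y$, every proper $m$-edge coloring therefore has an odd number of edges with a forbidden color.
\end{proof}

\end{document}
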